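\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{qn}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Commensurators and small characters]{Commensurators of thin normal subgroups and small characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an infinite normal subgroup of an arithmetic lattice $\Ga$ in a rank one simple Lie group $G$, and suppose that $\Ga/K$ surjects onto $\bZ$. Koberda and Mj proved that the commensurator of $K$ in $G$ is discrete, and so contains the normalizer of $K$ with finite index. We give a short proof, which treats uniform and non-uniform lattices together. It rests on the fact that a character of $\Ga$ close to the trivial one has a ground state, and that this ground state remains unique on a prescribed finite cover. No Hodge theory, cusp geometry or $S$--arithmetic groups appear.
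\end{abstract}

\maketitle

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}\label{sec:intro}

Let $G$ be a connected, noncompact, simple Lie group with finite center. Two subgroups of $G$ are \emph{commensurable} if their intersection is of finite index in each of them. The elements $g\in G$ for which a subgroup $H$ is commensurable with $g^{-1}Hg$ form the \emph{commensurator} $\Comm_G(H)$. When $H$ is a lattice, the size of this group detects arithmeticity \cite{margulis}.

\begin{theorem}[Margulis]
A lattice in $G$ has dense commensurator exactly when it is arithmetic.
\end{theorem}

A discrete, Zariski dense subgroup of infinite covolume is called \emph{thin}. Greenberg and Shalom asked whether thin groups always fall on the non-arithmetic side of this dichotomy.

\begin{qn}[see \cite{greenberg,llr}]\label{mainq}
Does every thin subgroup of $G$ have discrete commensurator?
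\end{qn}

The answer is yes for finitely generated subgroups of $\mathrm{PSL}_2(\bR)$ and $\mathrm{PSL}_2(\bC)$, and for groups whose limit set is not the whole boundary \cite{greenberg,llr,mj}. Infinite normal subgroups of lattices have full limit set and are often infinitely generated, so they require other methods. Koberda and Mj treated certain subgroups of $\mathrm{PSL}_2(\bZ)$ in \cite{KM18}, and then proved the theorem below in \cite{KM}. Fisher, Mj and van Limbeek \cite{FMvL} later extended it to arbitrary infinite quotients.

\subsection{Main result}
Our purpose is to give a simple proof of \cite[Theorem 1.3]{KM}.

\begin{theorem}[Koberda--Mj]\label{thm:main}
Suppose that $G$ has rank one, that $\Ga<G$ is an arithmetic lattice, and that $K$ is an infinite normal subgroup of $\Ga$. If $Q=\Ga/K$ surjects onto $\bZ$, then $\Comm_G(K)$ is discrete, and the normalizer $N_G(K)$ has finite index in it.
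\end{theorem}

The lattice may have torsion and need not be uniform. Apart from the standard description of arithmetic lattices, the proof quotes three general facts: Borel density, the Kazhdan--Margulis bound on covolumes, and the spectral gap of $L^2(\Ga\bs G)$. They are stated in Theorem~\ref{thm:facts}.

\subsection{Tools and techniques}
Let $\phi\colon\Ga\to\bZ$ be a nonzero homomorphism that vanishes on $K$.

\medskip
\noindent{\bf Preserving a homomorphism:}
We say that $z\in G$ \emph{preserves} $\phi$ if the identity $\phi(z^{-1}\lambda z)=\phi(\lambda)$ makes sense and holds for all $\lambda$ in some finite index subgroup of $\Ga$. An action on a finite set shows that the conjugates of $K$ under $\Comm_G(K)$ consist of such elements. Theorem~\ref{thm:main} then follows from a statement in which $K$ plays no role.

\begin{theorem}\label{thm:crit}
Let $G$ have trivial center, let $\Ga<G$ be a lattice, and let $\phi\colon\Ga\to\bZ$ be a nonzero homomorphism. Then the elements of $G$ that preserve $\phi$ generate a discrete subgroup.
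\end{theorem}

\noindent{\bf Small characters:}
To prove Theorem~\ref{thm:crit}, we replace $\phi$ by the character $\chi_t=e^{it\phi}$, with $t$ small. Among the functions on $G$ that transform by $\chi_t$ there is one of very low frequency, the \emph{ground state}. It is unique up to a scalar, even if equivariance is required only under a finite index subgroup fixed in advance. Hence any finitely many elements preserving $\phi$ act on a ground state by scalars. If these elements and $\Ga$ generated a dense subgroup, then $\chi_t$ would extend to a character of $G$, which is impossible.

The gain comes from the boundedness of $\chi_t$. A function that transforms by $\phi$ can have infinite energy in a cusp, whereas its exponential has modulus one. So no integrability condition arises, and cusps need no separate treatment.

\medskip
\noindent{\bf Relationship with existing literature:}
The proof in \cite{KM} has three cases. Uniform lattices are handled by the Hodge theorem and an argument of Agol and Venkataramana on the compact dual. Classes that vanish on the cusps are handled by $L^2$ Hodge theory, and the remaining classes by rigidity of horoball patterns. The proof in \cite{FMvL} uses Schlichting completions, a reduction to $S$--arithmetic groups, strong approximation, and the continuous cohomology of a central extension. Section~\ref{sec:spectral} below replaces all of these tools in the setting of Theorem~\ref{thm:main}. It does not recover the more general theorem of \cite{FMvL}.

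Several ideas are borrowed. The plan of proving discreteness for the group generated by the conjugates of $K$ comes from \cite{KM}, and Lemma~\ref{lem:preserve} is a uniform version of the pigeonhole argument behind \cite[Theorem 1.4]{KM}. Proposition~\ref{prop:borel} is Borel's rationality argument \cite{borel66}, which \cite{KM} also uses. Deducing invariance under a commensurator from uniqueness on finite index subgroups is a device of Margulis \cite{margulis}; see also \cite{CS}. The lowest eigenvalue attached to a small character is a classical object \cite{PS}, and a multiplicity one statement for representations induced from such characters appears in \cite[\S7.2]{BGGS}, in a study of unitary cohomology. Our contribution is to bring ground states to bear on Question~\ref{mainq}, with a direct proof of their uniqueness.

\subsection{Structure of the paper}
Section~\ref{sec:general} collects what we need about lattices. Section~\ref{sec:preserve} contains the group theoretic step. Section~\ref{sec:spectral} constructs the ground state and proves Theorem~\ref{thm:crit}, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}.

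\medskip
\noindent{\bf Remarks on notation:}
We write $x^g=g^{-1}xg$, and likewise for subgroups. Characters are homomorphisms to the unit circle. We fix a Haar measure on $G$, which is used for covolumes and for integrals over subsets of $G$. Integrals over the quotient of $G$ by a lattice are taken against the invariant \emph{probability} measure. In Sections~\ref{sec:general}--\ref{sec:spectral}, the center of $G$ is trivial.

\section{Generalities on lattices and commensurators}\label{sec:general}

We use the following published results. In the third, $\rho$ denotes right translation: $(\rho(g)h)(x)=h(xg)$.

\begin{theorem}\label{thm:facts}
Let $\Ga<G$ be a lattice.
\begin{enumerate}
\item {\rm(Borel \cite{borel60})} The groups $\Ad(\Ga)$ and $\Ad(G)$ have the same Zariski closure.
\item {\rm(Kazhdan--Margulis \cite{KazMar})} The covolume of $\Ga$ is at least a positive constant depending only on $G$.
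\item {\rm(Spectral gap; \cite[Lemma 3]{bekka}, \cite[Theorem 1]{BC})} There are a compact set $B\subset G$ and a number $\epsilon>0$ such that every $h\in L^2(\Ga\bs G)$ of mean zero satisfies $\|\rho(b)h-h\|\geq\epsilon\|h\|$ for some $b\in B$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:dichotomy}
Let $\Ga<G$ be a lattice.
\begin{enumerate}
\item A subgroup $H<G$ containing $\Ga$ is either dense or discrete.
\item Let $S\subset G$. If $\langle\Ga,F\rangle$ is discrete for every finite subset $F\subset S$, then $\langle\Ga,S\rangle$ is discrete.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Lie algebra of $\overline H$ is invariant under $\Ad(\Ga)$. By Theorem~\ref{thm:facts}(1) it is an ideal, so it is zero or everything.

(2) The index of $\Ga$ in $\langle\Ga,F\rangle$ is the ratio of their covolumes, so by Theorem~\ref{thm:facts}(2) it is bounded independently of $F$. If $F$ maximizes this index, then $\langle\Ga,F\rangle$ contains $S$.
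\end{proof}

Arithmeticity enters only through the next proposition. Recall the description of an arithmetic lattice $\Ga<G$ by restriction of scalars \cite[\S5.5]{morris}, \cite[\S IX.1]{margulis}. There are a number field $k\subset\bC$, with closure $k_v\in\{\bR,\bC\}$, a connected, absolutely simple, adjoint $k$--group $\bG$, and an identification $G=\bG(k_v)^\circ$, under which $\Ga$ is commensurable with $\bG(\mathcal O_k)$. Moreover, $\bG(k)$ commensurates $\bG(\mathcal O_k)$.

\begin{prop}\label{prop:borel}
If $K$ is an infinite normal subgroup of an arithmetic lattice $\Ga<G$, then $\Comm_G(K)<\Comm_G(\Ga)$.
\end{prop}

\begin{proof}
The Zariski closure of $K$ in $\bG$ is infinite and is normalized by the Zariski dense group $\Ga$, so it equals $\bG$. As $\bG$ is connected, finite index subgroups of $K$ are Zariski dense as well.

Let $g\in\Comm_G(K)$. Since $K\cap\bG(k)$ has finite index in $K$, there is a finite index subgroup $K_0<K$ such that both $K_0$ and $K_0^g$ lie in $\bG(k)$. For $\sigma\in\Aut(\bC/k)$ and $x\in K_0$, we have
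\[
x^{\sigma(g)}=\sigma(x^g)=x^g.
\]
Thus $\sigma(g)g^{-1}$ centralizes $K_0$, hence centralizes $\bG$, and so is trivial. The fixed field of $\Aut(\bC/k)$ is $k$. Therefore $g\in\bG(k)$, and $g$ commensurates $\Ga$.
\end{proof}

\section{Preservation of homomorphisms}\label{sec:preserve}

Let $\Ga<G$ be a lattice and let $\phi\colon\Ga\to\bZ$ be a homomorphism.

\begin{defn}\label{def:preserve}
An element $z\in G$ \emph{preserves} $\phi$ if there is a finite index subgroup $\La<\Ga$ such that
\begin{equation}\label{eq:preserve}
\lambda^z\in\Ga\quad\text{and}\quad\phi(\lambda^z)=\phi(\lambda)\qquad\text{for all }\lambda\in\La.
\end{equation}
\end{defn}

\begin{lemma}\label{lem:preserve}
Let $K$ be a normal subgroup of $\Ga$ on which $\phi$ vanishes, and let $g$ commensurate both $K$ and $\Ga$. Then every $z\in K^g$ preserves $\phi$.
\end{lemma}

\begin{proof}
The group $\Ga\cap\Ga^g$ normalizes both $K$ and $K^g$, so it acts by conjugation on the finite set $K^g/(K\cap K^g)$. The stabilizer $\La$ of the coset of $z$ has finite index in $\Ga\cap\Ga^g$, and hence in $\Ga$. For $\lambda\in\La$ we have $\lambda z\lambda^{-1}\in zK$, that is, $\lambda^z\in K\lambda$. This gives \eqref{eq:preserve}.
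\end{proof}

\section{Small characters and spectral gap}\label{sec:spectral}

\subsection{The twisted Laplacian}\label{ss:laplacian}
For a lattice $\Ga<G$ and a character $\chi$ of $\Ga$, let $L^2(\Ga,\chi)$ be the Hilbert space of measurable functions $\psi\colon G\to\bC$, modulo null sets, such that
\[
\psi(\gamma x)=\chi(\gamma)\psi(x)\quad\text{for }\gamma\in\Ga,
\qquad\text{and}\qquad
\|\psi\|^2=\int_{\Ga\bs G}|\psi|^2<\infty .
\]
Right translation $\rho$ is a unitary representation of $G$ on this space. Given a compact symmetric neighborhood $U$ of the identity in $G$, define
\[
\Delta=\int_U\bigl(I-\rho(u)\bigr)\,du,\qquad
E(\psi)=\langle\Delta\psi,\psi\rangle=\frac12\int_U\|\rho(u)\psi-\psi\|^2\,du .
\]
Since $G$ is unimodular, $\Delta$ is a bounded, self-adjoint, nonnegative operator. The function $|\psi|$ belongs to $L^2(\Ga\bs G)$, and the triangle inequality in $\bC$ gives the familiar diamagnetic inequality
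\begin{equation}\label{eq:dia}
E(|\psi|)\leq E(\psi).
\end{equation}
We will use the spectral gap in the form of a Poincar\'e inequality.

\begin{lemma}\label{lem:poincare}
For every lattice $\La<G$, one can choose $U$ and $\kappa>0$ so that
\[
E(h)\geq\kappa\Bigl(\|h\|^2-\Bigl|\int_{\La\bs G}h\,\Bigr|^2\Bigr)\qquad\text{for all }h\in L^2(\La\bs G).
\]
\end{lemma}

\begin{proof}
Take $B$ and $\epsilon$ from Theorem~\ref{thm:facts}(3), applied to $\La$. Enlarge $B$ to a compact symmetric neighborhood of the identity, and put $U=B^2$. Subtracting a constant from $h$ changes neither side of the inequality, so we may assume that $h$ has mean zero. Then there is a $b\in B$ such that, for all $u\in B$,
\[
\epsilon\|h\|\leq\|\rho(b)h-h\|\leq\|\rho(u)h-h\|+\|\rho(bu)h-h\| .
\]
Squaring and integrating over $u\in B$ gives $\epsilon^2\vol(B)\|h\|^2\leq 8E(h)$.
\end{proof}

\subsection{Ground states}\label{ss:ground}
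Fix a lattice $\La$, and choose $U$ and $\kappa$ for it as in Lemma~\ref{lem:poincare}. For any lattice $\Ga$ and any character $\chi$ of $\Ga$, let
\[
V(\Ga,\chi)\subset L^2(\Ga,\chi)
\]
be the spectral subspace of $\Delta$ for the interval $[0,\kappa/10]$. By the spectral theorem, every unit vector in $V(\Ga,\chi)$ satisfies $E\leq\kappa/10$, and $V(\Ga,\chi)$ is nonzero as soon as some unit vector of $L^2(\Ga,\chi)$ satisfies this inequality.

\begin{prop}[Uniqueness]\label{prop:unique}
For every character $\chi$ of $\La$, we have $\dim V(\La,\chi)\leq1$.
\end{prop}

The idea is that a vector of low energy has nearly constant modulus, and this cannot be true of all the vectors in a plane.

\begin{proof}
Suppose that $\psi_1,\psi_2\in V(\La,\chi)$ are orthonormal. Let $(a,b)$ be uniformly distributed on the unit sphere of $\bC^2$. Then $|a|^2$ is uniformly distributed on $[0,1]$, so $\mathbb E|a|=2/3$. By unitary invariance,
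\[
\mathbb E\,|av_1+bv_2|=\tfrac23\bigl(|v_1|^2+|v_2|^2\bigr)^{1/2}\qquad\text{for all }v_1,v_2\in\bC .
\]
Fubini's theorem and the Cauchy--Schwarz inequality now give
\[
\mathbb E\int_{\La\bs G}|a\psi_1+b\psi_2|
=\frac23\int_{\La\bs G}\bigl(|\psi_1|^2+|\psi_2|^2\bigr)^{1/2}\leq\frac{2\sqrt2}{3}.
\]
Hence some unit vector $\psi=a\psi_1+b\psi_2$ has $\bigl(\int|\psi|\bigr)^2\leq8/9$. By \eqref{eq:dia} and Lemma~\ref{lem:poincare},
\[
\frac{\kappa}{10}\geq E(\psi)\geq E(|\psi|)\geq\kappa\Bigl(1-\frac89\Bigr)=\frac{\kappa}{9},
\]
a contradiction.
\end{proof}

\begin{lemma}[Existence]\label{lem:exist}
Let $\Ga<G$ be a lattice, let $\phi\colon\Ga\to\bZ$ be a homomorphism, and put $\chi_t=e^{it\phi}$. Then $V(\Ga,\chi_t)\neq0$ for all real $t$ sufficiently close to $0$.
\end{lemma}

\begin{proof}
Choose a Borel set $D\subset G$ meeting each coset $\Ga x$ exactly once, and let $f\colon G\to\bZ$ equal $\phi(\gamma)$ on $\gamma D$. Then $f(\gamma x)=\phi(\gamma)+f(x)$, so $e^{itf}$ is a unit vector in $L^2(\Ga,\chi_t)$. Its energy is
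\[
E(e^{itf})=\int_U\int_{\Ga\bs G}\Bigl(1-\cos\bigl(tf(xu)-tf(x)\bigr)\Bigr)\,dx\,du,
\]
which tends to $0$ as $t\to0$, by bounded convergence.
\end{proof}

\subsection{The stabilizer of a ground state}
For a function $\psi$ on $G$ and an element $g\in G$, write $(T_g\psi)(x)=\psi(g^{-1}x)$.

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Let $F$ be a finite set of elements preserving $\phi$. By Lemma~\ref{lem:dichotomy}, it is enough to show that $\langle\Ga,F\rangle$ is not dense. We may assume that $1\in F$.

We make three choices, in order. First, take a finite index subgroup $\La<\Ga$ for which \eqref{eq:preserve} holds for all $z\in F$. Next, take $U$ and $\kappa$ for this $\La$, as in Section~\ref{ss:ground}. Finally, using Lemma~\ref{lem:exist} and $\phi\neq0$, take $t$ so that $\chi=\chi_t$ is nontrivial on $\Ga$ and $V(\Ga,\chi)$ contains a vector $\psi\neq0$.

Let $z\in F$. For $\eta\in L^2(\Ga,\chi)$ and $\lambda\in\La$, equation \eqref{eq:preserve} gives
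\[
(T_z\eta)(\lambda x)=\eta(\lambda^z\,z^{-1}x)=\chi(\lambda)\,(T_z\eta)(x).
\]
The map $\La x\mapsto\Ga z^{-1}x$ is well defined and $G$--equivariant, so it carries the invariant probability measure of $\La\bs G$ to that of $\Ga\bs G$. Thus $T_z$ is an isometric embedding
\[
L^2(\Ga,\chi)\longrightarrow L^2(\La,\chi|_\La).
\]
It commutes with right translations, hence with $\Delta$ and with the spectral projections of $\Delta$. Therefore $T_z\psi\in V(\La,\chi|_\La)$. This space also contains $T_1\psi=\psi$, so Proposition~\ref{prop:unique} shows that $T_z\psi\in\bC\psi$.

It follows that the subgroup
\[
H=\{g\in G\mid T_g\psi\in\bC\psi\}
\]
contains $F$. It contains $\Ga$ as well, since $T_\gamma\psi=\chi(\gamma)^{-1}\psi$. It is closed, because $g\mapsto T_g\psi$ is a continuous map into $L^2_{\mathrm{loc}}(G)$, in which the line $\bC\psi$ is closed. The action of $H$ on this line is a homomorphism $H\to\bC^\times$ that is nontrivial on $\Ga$. Since $G$ is perfect, $H\neq G$. So $\langle\Ga,F\rangle$ is not dense.
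\end{proof}

\section{Abelian quotients and discreteness}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\phi\colon\Ga\to Q\to\bZ$ be the given surjection, and put $C=\Comm_G(K)$. We have
\[
\Ga<N_G(K)<C,
\]
and a lattice has finite index in any discrete subgroup containing it. So we need only prove that $C$ is discrete.

We may assume that the center $Z$ of $G$ is trivial. Indeed, $\phi$ vanishes on the finite group $\Ga\cap Z$, so the images of $\Ga$ and $K$ in $G/Z$ satisfy the same hypotheses. The image of $C$ commensurates the image of $K$, and discrete subgroups of $G/Z$ have discrete preimages in $G$.

By Proposition~\ref{prop:borel}, every $g\in C$ commensurates $\Ga$. By Lemma~\ref{lem:preserve}, the group
\[
L=\langle K^g\mid g\in C\rangle
\]
is then generated by elements that preserve $\phi$. Theorem~\ref{thm:crit} shows that $L$ is discrete, and in particular closed.

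If $C$ were not discrete, it would be dense by Lemma~\ref{lem:dichotomy}(1). Since $C$ normalizes the closed subgroup $L$, so would $G$. A discrete normal subgroup of a connected group is central, so $L$ would be trivial. But $L$ contains the infinite group $K$. Hence $C$ is discrete.\qed

\subsection{Applications}
It is enough that some finite index subgroup of $Q$ surject onto $\bZ$, since $\Ga$ can be replaced by the preimage of that subgroup. Lattices in $G$ are finitely generated, so this covers every infinite, virtually solvable quotient $Q$. For example, any term of the derived series or the lower central series of $\Ga$ has discrete commensurator once it has infinite index. Such a term is itself infinite, because $\Ga$ is not virtually solvable.

\end{document}
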